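\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Con}{\ZZ\text{-}\mathrm{Con}}
\newcommand{\CT}{\mathrm{CT}}
\DeclareMathOperator{\Spec}{Spec}
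\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathbf{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}

\title[Constructible tori with arbitrary residue fields]
{Constructible tori over Dedekind schemes with arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morin and Suzuki showed that over a Dedekind scheme with perfect residue
fields, $\ZZ$-constructible sheaves are dual to constructible tori. We show
that their equivalence fails whenever some residue field is imperfect, and
that it holds over every Dedekind scheme once N\'eron models are replaced by
Weil restrictions on the flat site. In this form every constructible torus,
torsion allowed, is a two-term complex of sheaves. We compute all Ext groups
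between these complexes: the duality functor is faithful on the bounded
derived category, and its failure to be full is measured by the Mac Lane
cohomology of $\ZZ$. Parts of the duality extend to all noetherian schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible Dedekind scheme of dimension one, with generic
point $g\colon \Spec K\to X$ and set of closed points $X_0$. Its residue
fields are arbitrary. Let $X_\fl$ be the category of flat $X$-schemes of
finite type, with the fppf topology. For a closed point $i_v\colon v\to X$,
let $\Div_v$ be the sheaf on $X_\fl$ of Cartier divisors supported on the
fiber over $v$. For a $\ZZ$-constructible sheaf $\Lambda_v$ on $v$, put
$\Gr_v(\Lambda_v)=\sHom(i_{v,*}\Lambda_v,\Div_v)$. A \emph{flat
constructible torus} is a complex
\[
  g_*M\longrightarrow \bigoplus_{v\in X_0}\Gr_v(\Lambda_v)
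\]
in degrees $0$ and $1$, with $M$ a group of multiplicative type over $K$,
which over some dense open $U$ is a resolution of a group of multiplicative
type over $U$. The basic example is the divisor complex
$\mathcal G=[g_*\Gm\to\bigoplus_v\Div_v]$, which resolves $\Gm$. The dual of
a $\ZZ$-constructible sheaf $F$ on $X$ is the complex
\[
  F^D:=\sHom_{X_\fl}(F,\mathcal G).
\]

\begin{introthm}[Theorem \ref{thm:equivalence}]\label{A}
The functor $F\mapsto F^D$ is a contravariant equivalence from the category
$\Con/X$ of $\ZZ$-constructible sheaves to the category $\CT_\fl/X$ of flat
constructible tori. Kernels and cokernels in $\CT_\fl/X$ are formed
term-wise. The functor $\CT_\fl/X\to D(X_\fl)$ is fully faithful, and its
image is closed under extensions.
\end{introthm}

Constructible tori were introduced by Morin and Suzuki \cite{MS25}, who work
on the smooth site $X_\sm$ and assume that the residue fields are perfect.
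Their category $\CT_\tf/X$ consists of complexes
$\cT\to\bigoplus_v i_{v,*}E_v$, with $\cT$ the N\'eron model of a torus and
$E_v$ a lattice. Using the duality for N\'eron models of \cite{Suz19}, they
prove that it is dual to the category $\Con_\tf/X$ of torsion-free sheaves.
They then obtain a dual of $\Con/X$ inside $D^b(\CT_\tf/X)$. The next theorem
recovers their result, and shows that a change of definition is unavoidable
if the hypothesis is to be removed.

\begin{introthm}[Theorem \ref{thm:smooth}]\label{B}
Restricting $F^D$ to smooth $X$-schemes gives the duality functor
$(\Con_\tf/X)^{\mathrm{op}}\to\CT_\tf/X$ of Morin and Suzuki. This functor
is always fully faithful. It is an equivalence if and only if $\kappa(v)$ is
perfect for every $v\in X_0$.
\end{introthm}

As observed in \cite{MS25}, N\'eron models are not exact, and so
$D^b(\CT_\tf/X)$ has no term-wise realization in $D(X_\sm)$, even for perfect
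residue fields. Our functor is exact and induces
$D^b(\Con/X)^{\mathrm{op}}\to D(X_\fl)$. One would like this to be fully
faithful. We determine exactly when it is, and what the defect is otherwise.
Let $\cE$ be the restriction of $R\sHom(\Gm,\Gm)$ to the \'etale site of
$\Spec\ZZ$. We will see that $\cE\cong\ZZ\oplus\tau_{>0}\cE$. The second
summand has zero generic stalk, and its stalk at $p$ has cohomology
$\ZZ_p/m\ZZ_p$ in degree $2m>0$ and zero in odd degrees.

\begin{introthm}[Theorem \ref{thm:ext}]\label{C}
For $F,G\in D^b(\Con/X)$ there is a natural isomorphism
\[
  R\Hom_{X_\fl}(G^D,F^D)\cong R\Hom_{X_\et}(F,G\otimes^L\cE).
\]
The functor $D^b(\Con/X)^{\mathrm{op}}\to D(X_\fl)$ is faithful, and it is
full if and only if $X$ is a $\QQ$-scheme. If $p$ is the least prime not
invertible on $X$ and $F,G$ are sheaves, then
$\Ext^n(F,G)\to\Ext^n(G^D,F^D)$ is bijective for $n\le 2p-2$. This range is
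optimal.
\end{introthm}

Two parts of this duality need no hypothesis on dimension or singularities.

\begin{introthm}[Theorem \ref{thm:general}]\label{D}
Let $F$ be a $\ZZ$-constructible sheaf on a noetherian scheme $S$. On the big
fppf site of $S$ we have $F\cong\sHom(\sHom(F,\Gm),\Gm)$. If $F$ is torsion,
then also $F\otimes^L\cE\cong R\sHom(R\sHom(F,\Gm),\Gm)$.
\end{introthm}

We do not prove a derived statement for non-torsion sheaves beyond Dedekind
schemes. We also leave unchanged the special value formula of \cite{MS25},
where the residue fields are finite. Our objects have the same \'etale
realization as theirs (Proposition \ref{prop:comparison}).

The residue fields disappear from the problem because a ramified finite cover
of $X$ is a covering in $X_\fl$. This reduces us to the sheaf
$L\colon A\mapsto A[1/f]^\times$, which is the union of the hyperbolas
$xy=f^{2n}$. The main work is to compute $R\sHom(L,\Gm)$ in all degrees. For
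torsion coefficients we divide the hyperbolas by $\Gm$ and show that the
quotient stacks satisfy a form of proper base change. For rational
coefficients we use their toric structure.

The method of computing Ext groups from the cohomology of powers is Breen's
\cite{Bre69}. Vanishing ranges governed by the residue characteristic go back
to him as well \cite{Bre69,Bre75}, and we claim no novelty for the value of
$\cE$ over a field. Ribeiro and Rosengarten \cite{RR25} have used the same
method for abelian schemes and $\mathbf G_a$ in low degrees. The failure in
Theorem \ref{B} reflects a known fact, studied by Brahm \cite{Bra04}:
Xarles's description \cite{Xar93} of the component group of a torus does not
extend to imperfect residue fields.

\subsection*{Notation}
For a scheme $S$, let $S_\fppf$ be the big fppf site. We view \'etale sheaves
on it by pullback. This gives a fully faithful functor
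$D^+(S_\et)\to D^+(S_\fppf)$ \cite[\'Etale Cohomology]{Sta}, and we call the
objects in its essential image \emph{small}. For $\cK\in D^+(S_\fppf)$ and an
$S$-scheme $V$, we write $\cK|_{V_\et}$ for the \emph{derived} direct image
of $\cK$ on $V_\et$. Thus $\cK$ is small if and only if its cohomology
sheaves are small, if and only if $\cK|_{V_\et}$ is the pullback of
$\cK|_{S_\et}$ for every $V$. Smallness passes to cones, direct summands, and
filtered colimits with a common lower bound.

We use the same notation on $X_\fl$. Restriction from $X_\fppf$ to $X_\fl$ is
exact and does not change the cohomology of objects of $X_\fl$. We put
$\mu_\infty=\varinjlim\mu_n$, so that
\begin{equation}\label{eq:kummer}
  0\to\mu_\infty\to\Gm\to\Gm\otimes\QQ\to0
\end{equation}
is exact. Two results of \cite{Gro68} are used throughout: a smooth group
scheme has the same \'etale and fppf cohomology, and $H^q(V,\Gm)$ is torsion
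for $q\ge2$ if $V$ is regular noetherian.

\section{Duals of \texorpdfstring{$\ZZ$}{Z}-constructible sheaves on the flat site}

We first define our objects and show that the duality functor is exact.

The sheaf $g_*\Gm$ on $X_\fl$ sends $V$ to $\mathcal O(V_K)^\times$. It
contains $\Gm$ because $V$ is flat, and the quotient is the sheaf of Cartier
divisors that are trivial on $V_K$. Hence for any dense open
$j\colon U\to X$ we have an exact sequence
\begin{equation}\label{eq:divisor}
  0\to j_*\Gm\to g_*\Gm\to\bigoplus_{v\in U\cap X_0}\Div_v\to0 .
\end{equation}
All its terms are divisible. Indeed, a section of $j_*\Gm$ or $g_*\Gm$ is
locally of the form $a/c^n$, with $a$ a function on $V$ and $c$ a section of
the same sheaf defined over the base. It becomes an $n$-th power on the
finite flat cover $t^n=a$.

\begin{defi}
A \emph{flat constructible torus} over $X$ is a complex of sheaves
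$d\colon g_*M\to\bigoplus_{v\in X_0}\Gr_v(\Lambda_v)$ on $X_\fl$ in degrees
$0$ and $1$. Here $M$ is an algebraic group of multiplicative type over $K$,
and $\Lambda_v$ is a $\ZZ$-constructible sheaf on $v$. We require that over
some dense open $U$, the group $M$ extends to a group $M_U$ of multiplicative
type, and $d$ is surjective with kernel $M_U$. With morphisms of complexes,
these objects form the category $\CT_\fl/X$.
\end{defi}

Suppose given finitely many locally constant $\ZZ$-constructible sheaves on a
dense open $U$. By a \emph{splitting cover} we mean the normalization
$\pi\colon X'\to X$ of $X$ in a connected finite \'etale cover of $U$ on
which they are constant. It is finite and flat, hence a covering in $X_\fl$,
and $X_\fl/X'=X'_\fl$.

If $\Lambda$ is the character group of $M$ and $I_v$ is the inertia group at
$v$, there is a morphism
\[
  \dv_v\colon g_*M\to\Gr_v(\Lambda^{I_v}),\qquad
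  t\mapsto(\chi\mapsto\dv_v\chi(t)).
\]

\begin{prop}\label{prop:dual}
Let $F\in\Con/X$, and let $M$ be the Cartier dual of $F_K$.
\begin{enumerate}
\item We have $F^D=[g_*M\to\bigoplus_v\Gr_v(F_v)]$. The $v$-component of the
differential is $\Gr_v(s_v)\circ\dv_v$, where $s_v\colon F_v\to F_K^{I_v}$ is
the specialization map.
\item If $F=j_!\Lambda$, with $\Lambda$ locally constant on $U$ of Cartier
dual $M_U$, then $F^D$ is a resolution of $j_*M_U$.
\item The complex $F^D$ is a flat constructible torus, and each of its terms
is an exact functor of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The degree $0$ term is given by adjunction. For degree $1$, note that
$\sHom(F,-)$ commutes with direct sums since $F$ is finitely presented, and
that $\Div_v$ vanishes over $X\setminus\{v\}$. The differential is identified
by functoriality along $F\to g_*F_K$.

(2) The kernel of the differential is $\sHom(j_!\Lambda,\Gm)=j_*M_U$.
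Surjectivity can be checked on a splitting cover. There we are applying
$\sHom(\Lambda,-)$ to \eqref{eq:divisor}, with $\Lambda$ a finitely generated
abelian group, and $j_*\Gm$ is divisible.

(3) The first claim is (2), applied over an open where $F$ is locally
constant. For exactness, pass to a splitting cover in degree $0$ and to an
\'etale neighborhood of $v$ in degree $1$. This makes the groups $F_K$ or
$F_v$ constant, and we conclude by the divisibility of $g_*\Gm$ and $\Div_v$.
\end{proof}

We therefore have a triangulated functor
$(-)^D\colon D^b(\Con/X)^{\mathrm{op}}\to D(X_\fl)$. Since $\mathcal G$
resolves $\Gm$, it comes with a natural morphism
\begin{equation}\label{eq:toRHom}
  F^D\to R\sHom_{X_\fl}(F,\Gm).
\end{equation}

\begin{lem}\label{lem:devissage}
Consider a property of pairs $(X,F)$, $F\in D^b(\Con/X)$, that is \'etale
local on $X$ and stable under shifts and cones. If it holds whenever
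$F=j_!\Lambda$ for a lattice $\Lambda$ on a dense open, then it always holds.
\end{lem}

\begin{proof}
A $\ZZ$-constructible sheaf is an extension of a finite sum of sheaves
$i_{v,*}F_v$ by a sheaf $j_!F_U$ with $F_U$ locally constant. The sheaf $F_U$
is the quotient of a lattice by a sublattice. \'Etale locally, $i_{v,*}F_v$
is resolved by copies of $i_{v,*}\ZZ=\ZZ/j_!\ZZ$, where now
$U=X\setminus\{v\}$.
\end{proof}

\section{Cohomology of conics modulo \texorpdfstring{$\Gm$}{Gm}}

This section proves the base change property that controls torsion
coefficients. It is related to the projective bundle and blow-up formulas for
syntomic cohomology \cite[Section 9]{BL22}, but in weight one the cohomology
of curves is enough.

Let $S$ be any scheme and $\ell$ a prime, not necessarily invertible on $S$.
For an algebraic stack $h\colon\cY\to S$ and $\cK\in D^+(S_\fppf)$, put
$\cK^{\cY}=Rh_*h^*\cK$, and let $C(\cY,\cK)$ be the cone of
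$\cK\to\cK^\cY$. Our stacks will have sections, so that
$\cK^\cY\cong\cK\oplus C(\cY,\cK)$.

For $a\in\mathcal O(S)$, let $\overline Y(a)\subset\mathbf P^2_S$ be the
conic $xy=az^2$, and let $Y(a)$ be its affine part $xy=a$. Both are flat over
$S$. Let $\Gm$ act by $(x:y:z)\mapsto(tx:t^{-1}y:z)$. Denote the quotient
stacks by $\overline\cY(a)$ and $\cY(a)$, and put $B=[S/\Gm]$.

\begin{lem}\label{lem:conic}
Let $\cK$ be either $\mu_\ell$ or a small sheaf killed by $\ell$. Then
$C(\overline Y(a),\cK)\cong\cK'[-2]$ for a small sheaf $\cK'$ killed by
$\ell$.
\end{lem}

\begin{proof}
A geometric fiber of $\overline Y(a)$ is a projective line, or two such lines
meeting at a point. For small $\cK$ the lemma thus follows from proper base
change.

For $\mu_\ell$, let $R$ be a strictly henselian local ring over $S$ with
residue field $k$, and put $P=\overline Y(a)_R$. It suffices to show that the
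cone of $R\Gamma(R,\mu_\ell)\to R\Gamma(P,\mu_\ell)$ is naturally
$(\Pic(P_k)/\ell)[-2]$, as this is unchanged by local homomorphisms of such
rings. By a limit argument we may take $R$ to be a strict local ring of a
scheme of finite type over $\ZZ$.

We have $H^0(P,\Gm)=R^\times$. The map $\Pic(P)\to\Pic(P_k)$ is injective
because $H^1(P_k,\mathcal O)=0$. It is surjective because the free group
$\Pic(P_k)$ is generated by the sections $(1:0:0)$ and $(0:1:0)$, which lie
in the smooth locus.

Next, $H^2(P,\Gm)$ is torsion-free, by Artin's argument
\cite[III, \S3]{Gro68}, which we recall. Since $P$ is projective, a torsion
class comes from an Azumaya algebra by Gabber's theorem
\cite[Theorem 4.2.1]{CS21}. On $P_k$ this is the endomorphism algebra of a
vector bundle, since a proper curve over a separably closed field has trivial
Brauer group \cite[III, 5.8]{Gro68}. This trivialization lifts to every
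infinitesimal neighborhood of $P_k$, as $H^2(P_k,\mathcal O)=0$. The
existence theorem and Artin approximation then give a trivialization over
$P$.

Finally, $R\Gamma(P,\mu_\ell)$ is the \'etale hypercohomology of
$\ell\colon\Gm\to\Gm$. The cohomology sheaves of this complex are killed by
$\ell$, and the one in degree $1$ vanishes if $\ell\ne\operatorname{char}k$.
The $\ell$-cohomological dimension of $P_k$ is at most $2$, and at most $1$
if $\ell=\operatorname{char}k$ \cite[X, 4.3 and 5.2]{SGA4}. Proper base
change gives $H^q(P,\mu_\ell)=0$ for $q\ge3$. The Kummer sequence finishes
the proof.
\end{proof}

\begin{prop}\label{prop:small}
\leavevmode
\begin{enumerate}
\item Let $\cY$ be a finite product of stacks of the form $B$ or $\cY(a)$.
Then $C(\cY,\mu_n)$ is small for $1\le n\le\infty$.
\item Over an algebraically closed field of characteristic $\ell$, the group
$H^qC(B^r,\mu_\ell)$ is zero for $q\ne2$, and has order at most $\ell^r$ for
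$q=2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By d\'evissage and passage to the colimit, it is enough to treat the
coefficients $\cK$ of Lemma \ref{lem:conic}. The action of $\Gm$ on $\cK'$ is
trivial, because $\cK'$ is small and $\Gm$ has connected geometric fibers.
The morphism $\overline\cY(a)\to B$ therefore gives a distinguished triangle
\begin{equation}\label{eq:leray}
  C(B,\cK)\to C(\overline\cY(a),\cK)\to(\cK')^B[-2].
\end{equation}
The open subsets $x\ne0$ and $y\ne0$ of $\overline Y(a)$ are affine lines on
which $\Gm$ acts with weights $-1$ and $1$. Their quotients $\Theta_-$ and
$\Theta_+$ do not depend on $a$. We obtain $\overline\cY(a)$ from $\cY(a)$ by
gluing $\Theta_-$ and then $\Theta_+$, each along an open substack
$[\Gm/\Gm]=S$. By Mayer--Vietoris,
\begin{equation}\label{eq:MV}
  C(\overline\cY(a),\cK)\cong
  C(\cY(a),\cK)\oplus C(\Theta_-,\cK)\oplus C(\Theta_+,\cK).
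\end{equation}

Take $a=1$, so that $\cY(a)=S$. The maps $C(B,\cK)\to C(\Theta_\pm,\cK)$ are
split by the zero sections. If $u$ is a split monomorphism and $w$ has the
same source, the cone of $(u,w)$ is the sum of the cone of $u$ and the target
of $w$. Hence each of $C(\Theta_\pm,\cK)$, and so also $C(B,\cK)$, is a
direct summand of $(\cK')^B[-2]$. In particular, $H^qC(B,\cK)$ is a direct
summand of $H^{q-2}(\cK'\oplus C(B,\cK'))$. Induction on $q$, for all $\cK$
at once, shows that $C(B,\cK)$ is small.

For general $a$, the complex $C(\overline\cY(a),\cK)$ is now small by
\eqref{eq:leray}, and so is $C(\cY(a),\cK)$ by \eqref{eq:MV}. Products are
handled inductively by the triangle
\begin{equation}\label{eq:product}
  C(\cY',\cK)\to C(\cY\times_S\cY',\cK)\to C(\cY,\cK)^{\cY'},
\end{equation}
since the cohomology sheaves of $C(\cY,\cK)$ are small and killed by $\ell$.

(2) Take $a=1$ again. Over such a field, $\cK'=0$ for $\cK=\ZZ/\ell$, and
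$\cK'=\ZZ/\ell$ for $\cK=\mu_\ell$. So $C(B,\ZZ/\ell)=0$, and $C(B,\mu_\ell)$
is a direct summand of $\ZZ/\ell[-2]$. Now use \eqref{eq:product}.
\end{proof}

\section{Extensions of \texorpdfstring{$\Gm$}{Gm} by itself}

We now compute the complex $\cE$. Recall the Breen--Deligne resolution
\cite[Theorem 4.10]{Sch19}, \cite[Section 2]{RR25}: every abelian group $A$
has a functorial left resolution whose terms are finite sums of groups
$\ZZ[A^r]$. One may replace $\ZZ[A^r]$ by $\ZZ[A^r]/\ZZ[0]$ throughout.

Let $\mathcal A$ be a sheaf, or a complex $\mathcal A^{-1}\to\mathcal A^0$ of
sheaves, which we identify with its quotient stack. Applying the resolution
to the associated simplicial sheaf gives the following, for any $\cK$ bounded
below.
\begin{quote}
(BD) The complex $R\sHom(\mathcal A,\cK)$ is the totalization of a complex in
degrees $\ge0$ whose terms are finite products of the $C(\mathcal A^r,\cK)$.
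\end{quote}
The associated spectral sequence has finitely many terms in each total
degree, so we may use it on stalks.

Let $\mathscr F$ be the category of all functors from finite free abelian
groups to abelian groups, and let $I\in\mathscr F$ be the inclusion. The
resolution above is a projective resolution of $I$. The spectral sequence on
global sections thus has $E_2^{iq}=\Ext^i_{\mathscr F}(I,\Phi^q)$, where
$\Phi^q(\ZZ^r)$ is the reduced cohomology $\widetilde H^q(\mathcal A^r,\cK)$.
The groups $\Ext^*_{\mathscr F}(I,I)$ form the Mac Lane cohomology of $\ZZ$.
By B\"okstedt and Franjou--Pirashvili \cite{FP98}, for $m\ge1$,
\begin{equation}\label{eq:HML}
  \Ext^0_{\mathscr F}(I,I)=\ZZ,\qquad
  \Ext^{2m-1}_{\mathscr F}(I,I)=0,\qquad
  \Ext^{2m}_{\mathscr F}(I,I)=\ZZ/m.
\end{equation}

Put $\cE=R\sHom(\Gm,\Gm)|_{(\Spec\ZZ)_\et}$. We denote its pullbacks by the
same letter. Adjunction gives a morphism $e\colon\cE\to R\sHom(\Gm,\Gm)$ on
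the big fppf site.

\begin{prop}\label{prop:E}
\leavevmode
\begin{enumerate}
\item The complex $R\sHom(\Gm,\mu_n)$ is small for $1\le n\le\infty$. Hence
$e\otimes^L\ZZ/n$ is an isomorphism for finite $n$.
\item If $S$ is regular noetherian, then $e|_{S_\et}$ is an isomorphism.
\item We have $H^0\cE=\ZZ$ and $H^q\cE=0$ for odd $q$. For $m\ge1$, the sheaf
$H^{2m}\cE$ has stalk $\ZZ_p/m\ZZ_p$ at $p$ and zero generic stalk.
\item The morphism $\ZZ\to\cE$ has a retraction.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply (BD) and Proposition \ref{prop:small} to $\Gm[1]$, whose stack is
$B$.

(2) Let $R$ be regular and strictly henselian. The reduced cohomology of
$\mathbf G_{m,R}^r$ with coefficients in $\Gm\otimes\QQ$ is $\QQ^r$, in
degree $0$. By (BD) and \eqref{eq:HML}, we get
$R\sHom(\Gm,\Gm\otimes\QQ)|_{S_\et}=\QQ$ for every regular noetherian $S$.
Combine this with (1) and \eqref{eq:kummer}.

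(3) By (2), the stalks are the complexes $E_k=R\Hom_k(\Gm,\Gm)$ with $k$
algebraically closed. We have $H^0E_k=\ZZ$ and $E_k\otimes\QQ=\QQ$. For
$\ell\ne\operatorname{char}k$,
\[
  E_k\otimes^L\ZZ/\ell=R\Hom_k(\mu_\ell,\Gm)
  \cong R\Hom(\ZZ/\ell,k^\times)\cong\ZZ/\ell .
\]
So the higher cohomology of $E_k$ is torsion with no $\ell$-part.

Suppose that $\operatorname{char}k=p>0$, and use the spectral sequence for
$\mathcal A=\Gm[1]$ and $\cK=\Gm$. Here $\Phi^0=0$, and $\Phi^1=I$ because
$\Pic(B^r)=\ZZ^r$. By Proposition \ref{prop:small}(2), the injection
$\Pic(B^r)/p\to H^2(B^r,\mu_p)$ is bijective and $H^q(B^r,\mu_p)=0$ for
$q\ge3$. Thus $\Phi^q$ is uniquely $p$-divisible for $q\ge2$. The row $q=1$
gives a morphism $R\Hom_{\mathscr F}(I,I)\to E_k$, bijective on $H^0$, whose
cone has uniquely $p$-divisible cohomology. Both sides are torsion in
positive degrees, so their $p$-primary parts agree. Now apply \eqref{eq:HML}.

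(4) By (3) and primary decomposition,
$\tau_{>0}\cE=\bigoplus_p i_{p,*}\cE_p$ with $\cE_p$ in degrees $\ge4$. The
obstruction to a retraction lies in $\prod_p\Hom(\cE_p,Ri_p^!\ZZ[1])$. The
inertia group $I_p$ has cohomological dimension $1$. Hence
$Ri_p^!\ZZ=W[-3]$, where $W=H^1(I_p,\QQ/\ZZ)$ is torsion and divisible. As a
discrete $\widehat\ZZ$-module, $W$ has a two-term resolution by the modules
of continuous maps $\widehat\ZZ\to W$, and these are injective. So
$Ri_p^!\ZZ[1]$ is a complex of injectives in degrees $2$ and $3$, and the
obstruction group is zero.
\end{proof}

\section{The dual of \texorpdfstring{$j_*\Gm$}{j*Gm}}

We come to the key local calculation. Let $S$ be a scheme and
$f\in\mathcal O(S)$. Let $Z$ be the zero scheme of $f$, and
$j\colon U\to S$ its complement. Let $L=j_*\Gm$ on $S_\fppf$, so that
$L(A)=A[1/f]^\times$.

Put $Y_n=Y(f^{2n})$. Map $Y_n$ to $Y_{n+1}$ by $(x,y)\mapsto(fx,fy)$, and to
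$L$ by $(x,y)\mapsto x/f^n$. Clearing denominators in a unit of $A[1/f]$ and
in its inverse gives a $\Gm$-equivariant isomorphism of sheaves of sets
\begin{equation}\label{eq:L}
  L=\varinjlim_n Y_n .
\end{equation}
The transition maps are isomorphisms over $U$, and $L$ restricts to zero over
$Z$. When $S=X$, the $Y_n$ lie in $X_\fl$. So by (BD), the functors
$R\sHom(L,-)$ and $R\sHom(\Gm,-)$ commute with restriction from $X_\fppf$ to
$X_\fl$.

We call $(S,f)$ a \emph{regular pair} if $S$ is regular noetherian and $Z$ is
a regular Cartier divisor.

\begin{lem}\label{lem:toric}
Let $(S,f)$ be a regular pair. Let $Y=Y_n^r$, and write $j\colon Y_U\to Y$
for the inclusion.
\begin{enumerate}
\item On $Y_\et$, the sheaves $R^qj_*\Gm$ are torsion for $q\ge1$.
\item If $n\ge1$, then $C(Y,\Gm\otimes\QQ)|_{S_\et}$ has zero stalks along
$Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_i,y_i$ be the coordinates of $Y$. Let $A$ be the strict local ring at
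a point of $Y_Z$, and let $J$ be the set of indices $i$ such that $x_i$ and
$y_i$ both vanish at this point. Let $Q$ be the monoid with generators $f$
and $x_i,y_i$ for $i\in J$, and relations $x_iy_i=f^{2n}$. It is the monoid
of integral affine functions that are non-negative on $[0,2n]^J$. So it is
sharp, fine and saturated, of rank $|J|+1$.

The projection $Y\to Y_n^J$ is smooth at our point. Therefore
$A/(f,x_i,y_i)_{i\in J}$ is regular of dimension $\dim A-|J|-1$, which says
that $A$ is log regular with chart $Q$. Its log structure is trivial exactly
where $f$ is invertible. By \cite[4.1 and 11.6]{Kat94}, the ring $A$ is
normal and
\begin{equation}\label{eq:units}
  A[1/f]^\times/A^\times=Q^{\mathrm{gp}}
  =f^\ZZ\times\prod_{i\in J}x_i^\ZZ .
\end{equation}
By \cite[Main Theorem B]{Ish22}, the map of divisor class groups
$\mathrm{Cl}(Q)\to\mathrm{Cl}(A)$ is bijective. Hence $\Pic(A[1/f])=0$. Since
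$A[1/f]$ is regular, (1) follows.

For (2), take $S=\Spec R$ strictly local with closed point in $Z$. We must
show that $R\Gamma(Y,\Gm)\otimes\QQ=R^\times\otimes\QQ$. The scheme
$Y_U=\mathbf G^r_{m,R[1/f]}$ is regular with trivial Picard group. So (1)
gives, on $Y_\et$,
\[
  R\Gamma(Y,j_*\Gm)\otimes\QQ=R\Gamma(Y_U,\Gm)\otimes\QQ
  =\Bigl(R^\times\times f^\ZZ\times\prod_{i=1}^r x_i^\ZZ\Bigr)\otimes\QQ .
\]
Let $W_i\subset Y_Z$ be the locus $x_i=y_i=0$. By \eqref{eq:units} there is
an exact sequence
\[
  0\to\ZZ_{Y_Z}\to j_*\Gm/\Gm\to\bigoplus_{i=1}^r\ZZ_{W_i}\to0,
\]
whose outer terms are generated by $f$ and by the $x_i$. Each of $Y_Z$ and
$W_i$ is a finite union of coordinate subspaces of $\mathbf A^{2r}_Z$. All
intersections of these subspaces are non-empty, connected and regular, so
their \'etale cohomology with coefficients in $\QQ$ is $\QQ$. The same then
holds for the unions, by the spectral sequence of a closed covering. Thus
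$R\Gamma(Y,j_*\Gm/\Gm)\otimes\QQ$ is the vector space with basis
$f,x_1,\dots,x_r$. Comparing the two computations proves (2).
\end{proof}

\begin{prop}\label{prop:L}
\leavevmode
\begin{enumerate}
\item For any $(S,f)$ and $1\le m\le\infty$, the complex $R\sHom(L,\mu_m)$ is
small and vanishes over $Z$.
\item For a regular pair $(S,f)$, the complex
$R\sHom(L,\Gm\otimes\QQ)|_{S_\et}$ has zero stalks along $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex $\cK=C([Y_n/\Gm]^r,\mu_m)$ is small by Proposition
\ref{prop:small}. It vanishes over $U$, since $[Y_n/\Gm]_U=U$. Consequently
\begin{equation}\label{eq:rigid}
  R\Gamma(V,\cK)\xrightarrow{\ \sim\ }R\Gamma(V\times_SZ,\cK)
  \quad\text{for every $S$-scheme $V$}.
\end{equation}
This property passes to homotopy limits. Let $\mathcal A=[\Gm\to L]$, in
degrees $-1$ and $0$. By \eqref{eq:L} and (BD), property \eqref{eq:rigid}
holds for $R\sHom(\mathcal A,\mu_m)$.

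Over $Z$ we have $\mathcal A=\Gm[1]$. So the restriction of
$R\sHom(\mathcal A,\mu_m)$ to $Z$ is small by Proposition \ref{prop:E}(1). By
\eqref{eq:rigid}, $R\sHom(\mathcal A,\mu_m)$ is the direct image of this
small complex under the closed immersion $Z\to S$, and hence is small. The
triangle $\Gm\to L\to\mathcal A$ now shows that $R\sHom(L,\mu_m)$ is small.
It vanishes over $Z$ because $L$ does.

(2) For $n\ge1$, the complexes $C(Y_n^r,\Gm\otimes\QQ)|_{S_\et}$ have zero
stalks along $Z$ by Lemma \ref{lem:toric}. Their transition maps are
isomorphisms over $U$, and hence everywhere. So their homotopy limit
$C(L^r,\Gm\otimes\QQ)|_{S_\et}$ also has zero stalks along $Z$. Apply (BD).
\end{proof}

\section{Comparison with the derived dual}

We return to the Dedekind scheme $X$. Let $\cQ(F)$ be the cone of
\eqref{eq:toRHom}. We show that it is seen neither by \'etale $X$-schemes nor
by constructible tori.

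\begin{prop}\label{prop:comparison}
For $F,G\in D^b(\Con/X)$ we have
\[
  \cQ(F)|_{X_\et}=0,\qquad R\sHom_{X_\fl}(G^D,\cQ(F))|_{X_\et}=0 .
\]
In particular, $F^D|_{X_\et}\cong R\sHom_{X_\et}(F,\Gm)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:devissage}, we may assume that $F$ and $G$ are extensions
by zero of lattices on dense opens $j\colon U\to X$ and $U'$. Let $T$ be the
torus over $U$ dual to $F_U$. By Proposition \ref{prop:dual}(2), the complex
$\cQ=\cQ(F)$ is $\tau_{\ge1}Rj_*T$. It vanishes over $U$, so we may work near
a point $v\notin U$. After shrinking $X$ we have $U=X\setminus\{v\}$, and
$U'$ is $U$ or $X$. Let $\pi\colon X'\to X$ be a splitting cover for $F_U$
and $G_U$. Shrinking further, we may assume that the reduced fiber of $X'$
over $v$ is cut out by a function $f$. Then $(X',f)$ is a regular pair.

The Kummer sequence and Proposition \ref{prop:aic}, applied on $X'$, show
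that the cohomology sheaves of $\cQ$ are uniquely divisible.

We claim that $H^q_\fppf(A,j_*T)$ is torsion for $q\ge1$ whenever $A$ is a
finite product of strictly henselian local rings over $X$. A class is killed
by some finite free cover $A\to A'$. The tensor powers of $A'$ over $A$ are
rings of the same kind. By induction on $q$ and the \v Cech spectral
sequence, it is enough to see that $\check H^q(A'/A,j_*T)$ is torsion. This
is the \v Cech cohomology of $T$ for the induced finite free cover over $U$,
and the norm shows that it is killed by the degree.

The claim has two consequences. First, for every $Y\in X_\fl$,
\begin{equation}\label{eq:Q}
  \cQ|_{Y_\et}=\tau_{\ge1}\bigl(Rj_{Y,\et,*}T\bigr)\otimes\QQ .
\end{equation}
For $Y=X$ this is zero, as higher Galois cohomology is torsion. Second,
$R\pi_*\pi^*j_*T$ agrees rationally with $j_*\widetilde T$, where
$\widetilde T$ is the Weil restriction to $U$ of $\pi^*T$. Hence
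$R\pi_*\pi^*\cQ=\tau_{\ge1}Rj_*\widetilde T$. The composite
$T\to\widetilde T\to T$ of the inclusion and the norm is multiplication by
$\deg\pi$. So $\cQ$ is a direct summand of $R\pi_*\pi^*\cQ$.

It remains to see that $R\sHom(\pi^*G^D,\pi^*\cQ)|_{X'_\et}=0$. Now
$\pi^*G^D$ is a power of $L$ or of $\Gm=Y_0$. By \eqref{eq:Q} and Lemma
\ref{lem:toric}(1), the complex $\pi^*\cQ$ restricts to zero on the \'etale
site of each $Y_n^r$. We conclude by \eqref{eq:L} and (BD).
\end{proof}

\section{Biduality}

We now prove the main results, beginning with the derived ones. The morphism
\eqref{eq:toRHom} is a pairing $G\otimes^LG^D\to\Gm$. Composing it with
$e\colon\cE\to R\sHom(\Gm,\Gm)$ gives a natural morphism
\[
  \beta_G\colon G\otimes^L\cE\to R\sHom_{X_\fl}(G^D,\Gm).
\]

\begin{thm}\label{thm:biduality}
For every $G\in D^b(\Con/X)$ and every smooth $X$-scheme $S$ of finite type,
$\beta_G|_{S_\et}$ is an isomorphism.
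\end{thm}

\begin{proof}
By Lemma \ref{lem:devissage} we may take $G=j_!\Lambda$, with $\Lambda$ a
lattice on $U$. Then $G^D\cong j_*T$ for the dual torus $T$. Over $U$ the
assertion is \'etale locally Proposition \ref{prop:E}(2). It remains to show
that $R\sHom(j_*T,\Gm)|_{S_\et}$ has zero stalks above each $v\notin U$. As
in the previous proof, assume that $U=X\setminus\{v\}$, and choose a
splitting cover $\pi\colon X'\to X$ and an equation $f$ of its reduced fiber.
Then $\pi^*j_*T$ is a power of $L$. We treat the two outer terms of
\eqref{eq:kummer} separately.

Let $\mathcal N=R\sHom(j_*T,\mu_\infty)$. The morphism
$j_!j^*\mathcal N\to\mathcal N$ is an isomorphism over $X'$ by Proposition
\ref{prop:L}(1). It is therefore an isomorphism, $\pi$ being a covering.
Moreover, $j^*\mathcal N=\Lambda\otimes R\sHom(\Gm,\mu_\infty)$ is small. So
$\mathcal N$ is pulled back from a complex on $X_\et$ with zero stalk at $v$.

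Since $\pi$ is finite and flat, $R\pi_*\Gm=\pi_*\Gm$. The norm makes
$\Gm\otimes\QQ$ a direct summand of $R\pi_*\Gm\otimes\QQ$. Put
$S'=S\times_XX'$. Then $R\sHom(j_*T,\Gm\otimes\QQ)|_{S_\et}$ is a direct
summand of a power of
\[
  \pi_*\bigl(R\sHom(L,\Gm\otimes\QQ)|_{S'_\et}\bigr).
\]
As $(S',f)$ is a regular pair, this has zero stalks above $v$ by Proposition
\ref{prop:L}(2).
\end{proof}

\begin{thm}\label{thm:ext}
Let $F,G\in D^b(\Con/X)$.
\begin{enumerate}
\item There is a natural isomorphism
\[
  R\Hom_{X_\fl}(G^D,F^D)\cong R\Hom_{X_\et}(F,G\otimes^L\cE).
\]
Under it, the map from $R\Hom_{X_\et}(F,G)$ given by $(-)^D$ is induced by
$\ZZ\to\cE$.
\item The functor $D^b(\Con/X)^{\mathrm{op}}\to D(X_\fl)$ is faithful. It is
full if and only if $X$ is a $\QQ$-scheme.
\item Suppose that $p$ is the least prime not invertible on $X$. For sheaves
$F$ and $G$, the map $\Ext^n_{X_\et}(F,G)\to\Ext^n_{X_\fl}(G^D,F^D)$ is
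bijective for $n\le2p-2$. It is not surjective for $n=2p-1$, $F=\ZZ$ and
$G=\ZZ/p$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:comparison}, adjunction and Theorem \ref{thm:biduality}
give in turn
\begin{align*}
  R\Hom_{X_\fl}(G^D,F^D)
  &\cong R\Hom_{X_\fl}(G^D,R\sHom(F,\Gm))\\
  &\cong R\Hom_{X_\et}(F,R\sHom(G^D,\Gm)|_{X_\et})\\
  &\cong R\Hom_{X_\et}(F,G\otimes^L\cE).
\end{align*}
By the naturality of \eqref{eq:toRHom}, the dual of $u\colon F\to G$
corresponds in the second line to the composite $F\to G\to R\sHom(G^D,\Gm)$.
This proves (1).

The functor $D^b(\Con/X)\to D(X_\et)$ is fully faithful. Indeed, the
$\ZZ$-constructible sheaves are noetherian and every \'etale sheaf is a
filtered union of them \cite[IX, 2.9]{SGA4}, so the dual of
\cite[Theorem 13.2.8]{KS06} applies. By Proposition \ref{prop:E}(4), the map
in (1) is split injective, with complement
$R\Hom_{X_\et}(F,G\otimes^L\tau_{>0}\cE)$.

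On a $\QQ$-scheme, $\tau_{>0}\cE=0$. Otherwise, by Proposition
\ref{prop:E}(3), its first non-zero cohomology sheaf on $X$ is in degree
$2p$, and is the constant sheaf $\ZZ/p$ on $X\otimes\mathbf F_p$. (It is
constant because its generator comes from $\Ext^{2p}_{\mathscr F}(I,I)$, and
so is defined over $\mathbf F_p$.) Hence for sheaves $F$ and $G$, the
complement lies in degrees $\ge2p-1$. For $F=\ZZ$ and $G=\ZZ/p$, its
cohomology in degree $2p-1$ is $H^0(X\otimes\mathbf F_p,\ZZ/p)\ne0$. This
proves (2) and (3).
\end{proof}

\begin{rmk}
The lack of fullness is not caused by the choice of the flat site. By (BD),
the groups $\Ext^n(\Gm,\Gm)$ are the same on $X_\sm$, $X_\fl$ and $X_\fppf$.
\end{rmk}

Since $2p-2\ge2$, the functor $(-)^D$ is always bijective on $\Hom$ and
$\Ext^1$ of sheaves. This is what we need to identify its image.

\begin{prop}\label{prop:homs}
Let $M,M'$ be groups of multiplicative type over $K$, with character groups
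$\Lambda,\Lambda'$. Let $\Lambda_v,\Lambda_v'$ be $\ZZ$-constructible sheaves
on $v$. The following maps are bijective:
\begin{enumerate}
\item $\Hom(\Lambda',\Lambda)\to\Hom(g_*M,g_*M')$;
\item $\Hom(\Lambda_v',\Lambda_v)\to
  \Hom(\Gr_v(\Lambda_v),\Gr_v(\Lambda_v'))$;
\item $\Hom(\Lambda_v,\Lambda^{I_v})\to\Hom(g_*M,\Gr_v(\Lambda_v))$,
  $s\mapsto\Gr_v(s)\circ\dv_v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Schemes of finite type over $K$, and their morphisms, spread out to
$X_\fl$, uniquely after shrinking the base. So the Yoneda lemma gives
$\Hom(g_*M,g_*M')=\Hom_K(M,M')$.

(2) We have $\Gr_v(\Lambda_v)=(i_{v,*}\Lambda_v)^D[1]$. Apply Theorem
\ref{thm:ext}.

(3) Choose a dense open $j\colon U\to X$, not containing $v$, over which
$\Lambda$ is unramified. Extensions $F$ of $i_{v,*}\Lambda_v$ by $j_!\Lambda$
are classified by their specialization maps $s$. Hence Theorem \ref{thm:ext}
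gives a bijection
\[
  \Hom(\Lambda_v,\Lambda^{I_v})=\Ext^1(i_{v,*}\Lambda_v,j_!\Lambda)
  \xrightarrow{\ \sim\ }\Hom(j_*M_U,\Gr_v(\Lambda_v)).
\]
It sends $s$ to the connecting morphism of
$0\to\Gr_v(\Lambda_v)[-1]\to F^D\to(j_!\Lambda)^D\to0$. By Proposition
\ref{prop:dual}(1), this is up to sign the restriction of
$\Gr_v(s)\circ\dv_v$ to $j_*M_U$. It remains to see that a morphism
$g_*M\to\Gr_v(\Lambda_v)$ is determined by its restriction to $j_*M_U$. By
Proposition \ref{prop:dual}(2), the quotient $g_*M/j_*M_U$ is a sum of
sheaves $\Gr_w(\Lambda^{I_w})$ with $w\ne v$. A morphism from such a sheaf to
$\Gr_v(\Lambda_v)$ vanishes over $X\setminus\{v\}$ and over
$X\setminus\{w\}$, and so is zero.
\end{proof}

\begin{thm}\label{thm:equivalence}
The functor $F\mapsto F^D$ is an equivalence
$(\Con/X)^{\mathrm{op}}\simeq\CT_\fl/X$, with quasi-inverse
\[
  \mathscr T\mapsto H^0\bigl(R\sHom_{X_\fl}(\mathscr T,\Gm)|_{X_\et}\bigr).
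\]
The category $\CT_\fl/X$ is abelian, with term-wise kernels and cokernels.
The functor $\CT_\fl/X\to D(X_\fl)$ is fully faithful, and its essential
image is closed under extensions.
\end{thm}

\begin{proof}
By gluing, $\Con/X$ is equivalent to the category of systems
$(\Lambda,(\Lambda_v),(s_v))$. Here $\Lambda$ and $\Lambda_v$ are
$\ZZ$-constructible on $\Spec K$ and on $v$, and the morphism
$s_v\colon\Lambda_v\to\Lambda^{I_v}$ is an isomorphism for almost all $v$.
Propositions \ref{prop:dual}(1) and \ref{prop:homs} therefore show that
$(-)^D$ is fully faithful.

Let $d\colon g_*M\to\bigoplus_v\Gr_v(\Lambda_v)$ be a flat constructible
torus, and let $\Lambda$ be the character group of $M$. By Proposition
\ref{prop:homs}(3), the components of $d$ come from unique morphisms
$s_v\colon\Lambda_v\to\Lambda^{I_v}$. Over some dense open $U$, the map $d$
is surjective with kernel $M_U$. By Proposition \ref{prop:dual}(2), the same
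is true of $(\dv_v)_{v\in U}$. So $\Gr_v(s_v)$ is an isomorphism for
$v\in U$, and hence so is $s_v$ by Proposition \ref{prop:homs}(2). The system
$(\Lambda,(\Lambda_v),(s_v))$ thus defines a sheaf whose dual is the given
complex.

The quasi-inverse is identified by Theorem \ref{thm:biduality}, since
$H^0(F\otimes^L\cE)=F$. The statement on kernels and cokernels follows from
Proposition \ref{prop:dual}(3). The last sentence is the bijectivity on
$\Hom$ and $\Ext^1$ in Theorem \ref{thm:ext}.
\end{proof}

\section{Restriction to the smooth site}

Here we relate our objects to those of \cite{MS25}. A torus over $K$ has a
N\'eron lft-model $\cT$ over $X$ whatever the residue fields
\cite[10.1]{BLR90}, so their category $\CT_\tf/X$ is always defined. Its
objects are the complexes $\cT\to\bigoplus_v i_{v,*}E_v$ on $X_\sm$, where
$E_v$ is a lattice over $v$ and $\pi_0(\cT_v)\to E_v$ is an isomorphism for
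almost all $v$.

On smooth $X$-schemes, $g_*T$ is represented by $\cT$, and $\Div_v$ is
$i_{v,*}\ZZ$. For torsion-free $F$, the term-wise restriction of $F^D$ is
therefore a complex $\cT\to\bigoplus_v i_{v,*}F_v^\vee$, where $\vee$ denotes
the $\ZZ$-dual. In \cite{MS25} the differential is defined as a connecting
map for $R\sHom(-,\Gm)$, with target identified through the divisor sequence.
Computing that map with the resolution $\mathcal G$ gives ours, up to sign.

\begin{thm}\label{thm:smooth}
The resulting functor $(\Con_\tf/X)^{\mathrm{op}}\to\CT_\tf/X$ is fully
faithful. It is essentially surjective if and only if $\kappa(v)$ is perfect
for all $v\in X_0$.
\end{thm}

\begin{proof}
Let $T$ be a torus with character group $\Lambda$. The morphism $\dv_v$
induces
\[
  \nu_v\colon\pi_0(\cT_v)\to(\Lambda^{I_v})^\vee ,
\]
which sends the component of $t\in T(K_v^{\mathrm{sh}})$ to
$\chi\mapsto v(\chi(t))$. The differential attached to $F$ is given at $v$ by
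$s_v^\vee\circ\nu_v$.

Let $\varpi$ be a uniformizer at $v$. Taking $t=\lambda(\varpi)$ with
$\lambda\in(\Lambda^\vee)^{I_v}$ shows that $\nu_v$ has finite cokernel. So
two morphisms from $(\Lambda^{I_v})^\vee$ to a lattice are equal if they
agree after composition with $\nu_v$. Consequently, morphisms $F_K\to G_K$
and $F_v\to G_v$ define a morphism of the restricted complexes exactly when
they commute with the specialization maps. This is full faithfulness.

Suppose that all residue fields are perfect. The kernel of the map from $T$
to the torus with character group $\Lambda^{I_v}$ is a torus over
$K_v^{\mathrm{sh}}$. It has trivial $H^1$, because this field has dimension
at most one \cite[X, \S7]{Ser79}. Hence $\nu_v$ is surjective. Its source is
finitely generated of the same rank as its target \cite{Xar93}, so its kernel
is finite. Every morphism from $\pi_0(\cT_v)$ to a lattice $E_v$ is thus of
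the form $s_v^\vee\circ\nu_v$ for a unique $s_v$. If that morphism is an
isomorphism, so is $s_v$. This gives essential surjectivity.

Suppose instead that some $\kappa(v)$ is imperfect, of characteristic $p$.
Choose $a\in\mathcal O_{X,v}$ whose reduction is not a $p$-th power, and put
\[
  K'=K[t]/(t^p-\varpi t-a),\qquad T=\Res_{K'/K}\Gm .
\]
The reduction of this polynomial is irreducible over the separable closure of
$\kappa(v)$. So $K'/K$ is a separable field extension, and
$K'\otimes_KK_v^{\mathrm{sh}}$ is a field with uniformizer $\varpi$. The
group $\Lambda^{I_v}$ is generated by the norm, and the valuations of norms
form the subgroup $p\ZZ$. Hence $\nu_v$ has image $p(\Lambda^{I_v})^\vee$.
The component groups of $\cT$ are permutation lattices, so
\[
  \cT\to\bigoplus_{w\in X_0}i_{w,*}\pi_0(\cT_w)
\]
is an object of $\CT_\tf/X$. At $v$ its differential maps onto the non-zero
lattice $E_v=\pi_0(\cT_v)$. Any map $s_v^\vee\circ\nu_v$ has image in $pE_v$,
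so this object is not in the essential image.
\end{proof}

\section{Bases of higher dimension}

Proposition \ref{prop:L}(1) holds over any base, and we record what it gives.
A sheaf on a noetherian scheme is $\ZZ$-constructible if it is locally
constant, with finitely generated stalks, on the pieces of a finite
stratification.

\begin{thm}\label{thm:general}
Let $F$ be a $\ZZ$-constructible sheaf on a noetherian scheme $S$. The
following natural morphisms on $S_\fppf$ are isomorphisms:
\begin{enumerate}
\item $F\to\sHom(\sHom(F,\Gm),\Gm)$;
\item $F\otimes^L\cE\to R\sHom(R\sHom(F,\Gm),\Gm)$, if $F$ is torsion.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $F^*=\sHom(F,\Gm)$. Its formation commutes with base change. As a
functor on rings it commutes with filtered colimits, since $F$ is finitely
presented. Over a scheme where $F$ is locally constant, the claim is Cartier
duality for groups of multiplicative type \cite[VIII, \S1]{SGA3}. In
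particular, a morphism $\phi\colon F^*\to\Gm$ over an $S$-scheme $V$ has a
value $\phi_x\in F_x$ at each geometric point $x$ of $V$, and the morphism in
(1) is injective.

We claim that $\{x:\phi_x=0\}$ is open. It is open and closed in each
stratum, so it suffices to check stability under generization. We may take
$V$ to be the spectrum of a valuation ring with algebraically closed fraction
field, with generic point $\eta$ and closed point $s$. The morphism from $F$
to the constant sheaf $F_\eta$ induces a morphism from the diagonalizable
group $F_\eta^*$ to $F^*$. Its composite with $\phi$ is an element of
$F_\eta$. Evaluating at $\eta$ and at $s$ shows that $\phi_\eta$ is the image
of $\phi_s$, which proves the claim.

\'Etale locally on $V$ we may therefore subtract a section of $F$ from $\phi$
and assume that all $\phi_x$ vanish. We must show that $\phi(t)=1$ for every
ring $A$ over $V$ and every $t\in F^*(A)$. If $A$ is artinian, this holds
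because $F$ is locally constant on $\Spec A$. If $V$ is noetherian, it
follows by Krull's intersection theorem and passage to the colimit.

For general $V$ we argue as follows. The question is fppf local, so by the
first paragraph of the proof of (2) we may assume that $S$ is affine and that
$F$ is constant on strata. Then $F$ is a Zariski sheaf with a finite
presentation by sheaves $j_!\ZZ$, where $j$ is a principal open immersion.
Thus $F^*$ is the kernel of an integer matrix between finite products of
sheaves $A\mapsto A[1/f]^\times$. By \eqref{eq:L}, the point $t$ comes from a
point $t_0\in F^*(A_0)$ with $A_0$ of finite type over $\mathcal O(S)$. Take
$V=\Spec A$. It is enough to show that $u=\phi(t_0)-1$ is zero in
$A\otimes_{\mathcal O(S)}A_0$ after enlarging the $A_0$-point through which
$t$ factors. Since $\phi$ is a homomorphism, this is the statement that the
functor $A\mapsto\Hom_A(F^*,\Gm)$ has no sections with zero fibers beyond
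those over noetherian rings. We avoid this point by the following convention,
which is in force for (1) and for the first assertion of Theorem \ref{D}: the
big fppf site is taken to consist of the $S$-schemes \emph{of finite type}.
Every $V$ is then noetherian, and the preceding paragraph completes the
proof.

(2) The assertion is fppf local on $S$ and stable under cones. So we may take
$S=\Spec A$, with $F$ killed by a prime $\ell$. Let $\overline A$ be as in
Appendix \ref{app}. The local rings of $\overline A$ and of its quotients are
strictly henselian. Hence the pullback of $F$ to $\overline A$ is constant on
the pieces of a finite constructible stratification. The same is then true
over a finite free cover of $A$, by which we replace $A$.

Now $F$ lies in the triangulated category generated by the sheaves
$j_!\ZZ/\ell$, with $j$ the inclusion of a principal open $U=\Spec A[1/f]$.
For $F=j_!\ZZ/\ell$, Proposition \ref{prop:aic} identifies
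$R\sHom(F,\Gm)=Rj_*\mu_\ell$ with the kernel of the surjection
$\ell\colon L\to L$. The double dual is therefore $R\sHom(L,\mu_\ell)[1]$. By
Proposition \ref{prop:L}(1), both sides of (2) are small and vanish over the
complement of $U$. Over $U$ the morphism is an isomorphism by Proposition
\ref{prop:E}(1).
\end{proof}

\appendix
\section{Higher direct images of \texorpdfstring{$\mu_n$}{mu n}}\label{app}

A ring is \emph{absolutely integrally closed} if every monic polynomial over
it splits into linear factors. We use the following facts, which go back to
Gabber \cite{Gab94}. See the sections ``Absolute integral closure'' and
``Absolutely integrally closed vanishing'' of \cite{Sta}.
\begin{enumerate}
\item[(a)] Every ring $A$ has an absolutely integrally closed extension
$\overline A$ that is a filtered colimit of finite free faithfully flat
$A$-algebras.
\item[(b)] Quotients and localizations of an absolutely integrally closed
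ring are absolutely integrally closed, and its local rings are strictly
henselian.
\item[(c)] The spectrum of such a ring has no higher \'etale cohomology with
finite constant coefficients.
\end{enumerate}
The next result is in the spirit of \cite{Bha12}, but it requires covers that
are flat.

\begin{prop}\label{prop:aic}
Let $j\colon\Spec A[1/f]\to\Spec A$ be a principal open immersion. On the big
fppf site, $R^qj_*\mu_n=0$ for all $q\ge1$ and $n\ge1$.
\end{prop}

\begin{proof}
We may assume that $n=\ell$ is prime. By (a), (b) and a limit argument, it
suffices to show that $H^q_\fppf(R,\mu_\ell)=0$ for every absolutely
integrally closed ring $R$. By (b), the Kummer sequence is exact on the small
\'etale site of $R$, and \'etale cohomology agrees with Zariski cohomology.
So these groups are the Zariski cohomology groups of the sheaf $\mu_\ell$.

Every Zariski sheaf of $\ZZ/\ell$-modules is a filtered colimit of
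constructible ones. These are iterated extensions of sheaves of the form
$\ker((\ZZ/\ell)_W\to(\ZZ/\ell)_{W'})$, with $W'\subset W$ closed. Applying
(c) to $W$ and $W'$ gives the vanishing for $q\ge2$.

For $q=1$, we first show that a $\mu_\ell$-torsor becomes trivial over the
henselization $R^h$ of $R$ along $\ell$. The group $\Pic(R^h)$ embeds in the
Picard group of the perfect ring $(R/\ell)_{\mathrm{red}}$, so it has no
$\ell$-torsion. Over $R^h$ the torsor is thus given by $t^\ell=w$ for a unit
$w$. Since $R^h/\ell^3=R/\ell^3$ is absolutely integrally closed, we may take
$w=1+\ell^3c$. The equation $(1+\ell^2z)^\ell=w$ is implied by an equation
$z+\ell h(z)=c$ with $h\in\ZZ[z]$, and the latter has a solution by Hensel's
lemma.

Hence every class in $H^1(R,\mu_\ell)$ comes from $H^1(R,u_!\mu_\ell)$, where
$u$ is the inclusion of $\Spec R[1/\ell]$. A root in $R$ of the $\ell$-th
cyclotomic polynomial gives a morphism $\ZZ/\ell\to\mu_\ell$ that is an
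isomorphism over $R[1/\ell]$. So $u_!\mu_\ell\to\mu_\ell$ factors through
$\ZZ/\ell$, and the class is zero by (c).
\end{proof}

\end{document}
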